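\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\I}{\tilde{\mathbb{I}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DN}{\Delta_p^N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Riesz potentials and the normalized $p$-Poisson equation]{Riesz potentials and sharp gradient estimates for the normalized $p$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
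We prove that viscosity solutions of $|\nabla u|^\gamma\DN u=f$ have a continuous gradient whenever the classical truncated Riesz potential of $|f|$ tends to zero locally uniformly, for all $n\ge2$, $p>1$ and $\gamma>-1$ (Theorem \ref{main}). Banerjee and Munive \cite{BM} proved gradient continuity for $\gamma=0$ and $f\in L(n,1)$, and asked about other values of $\gamma$. Our hypothesis admits data that lie in no $L^s$ with $s>1$. We then ask for which $q$ the gradient is bounded pointwise by the modified Riesz potential $\I^f_q$ (Theorems \ref{main1} and \ref{main2}). For $\gamma<p-2$ we find the exact range, which for $\gamma=0$ is $q>n(p-1)/(n+p-2)$. For $\gamma=0$, the pointwise bound by the classical Riesz potential holds if and only if $p=2$, or $n=2$ and $p<2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies how far Riesz potentials of $f$ control the gradient of a viscosity solution of
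\begin{equation}\label{m}
|\nabla u|^{\gamma}\,\DN u=f\qquad\text{in }\Omega\subset\R^n.
\end{equation}
Throughout, $n\ge2$, $p>1$, $\gamma>-1$, and the normalized $p$-Laplacian is
\[
\DN u=\tr\big(a(\nabla u)\nabla^2u\big),\qquad a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]
The potentials in question are
\[
\I^f_q(x,r)=\int_0^r\Big(\fint_{B_\rho(x)}|f|^q\Big)^{1/q}d\rho,\qquad 1\le q<\infty .
\]
They increase with $q$. The smallest one, $\I_1^f$, is a constant multiple of the classical truncated Riesz potential of $|f|$.

The subject starts from Stein's theorem \cite{St}, by which $\nabla u$ is continuous if $\Delta u$ lies in the Lorentz space $L(n,1)$. For $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, which is the case $\gamma=p-2$ of \eqref{m}, much more is known. The next statement collects results of Mingione \cite{Mi}, Duzaar and Mingione \cite{DM}, Kuusi and Mingione \cite{KM}, Dong and Zhu \cite{DZ}, and Nguyen and Phuc \cite{NP}.

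\begin{thm}\label{known}
Let $u\in W^{1,p}(\Omega)$ be a weak solution of $\Delta_pu=g\in L^1(\Omega)$. If $\I^g_1(\cdot,r)\to0$ locally uniformly as $r\to0$, then $u\in C^1(\Omega)$. If $u\in C^1(\Omega)$ and $B_r(x)\subset\Omega$, then
\begin{equation}\label{km}
|\nabla u(x)|^{p-1}\le C\,\I^g_1(x,r)+C\Big(\fint_{B_r(x)}|\nabla u|\Big)^{p-1}.
\end{equation}
The same holds, with $p=2$, for $\dv\A(\nabla u)=g$ when $\A$ is smooth and $D\A$ is bounded and uniformly positive definite.
\end{thm}

In non-divergence form the known results require $q$ close to $n$. Daskalopoulos, Kuusi and Mingione \cite{DKM} treated uniformly elliptic fully nonlinear equations. The work closest to ours is that of Banerjee and Munive.

\begin{thm}[\cite{BM}]\label{bm}
Let $q\in(n-n_0,n)$, where $n_0=n_0(n,p)$ is Escauriaza's constant \cite{E}. If $f\in L(n,1)$ and $u$ is a $W^{2,q}$ viscosity solution of $\DN u=f$ in $B_1$, then $\nabla u$ is continuous, with a modulus expressed through $\I^f_q$, and
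\[
|\nabla u(x_0)|\le C\big(\I^f_q(x_0,1/2)+\|u\|_{L^\infty(B_1)}\big)\qquad\text{for }x_0\in B_{1/2}.
\]
\end{thm}

The case $\gamma\neq0$ is posed as an open question in \cite{BM}. For bounded continuous $f$, solutions of \eqref{m} are $C^{1,\alpha}$ by \cite{APR,AR}. A parabolic version of Theorem \ref{bm} is in \cite{ABM}. For the related equation $|\nabla u|^\gamma F(\nabla^2u,x)=f$ with $\gamma>0$, Kim and Lee \cite{KL} recently obtained a priori $C^{1,\alpha}$ estimates for $f\in L^m$, $m>n$, and log-Lipschitz estimates for $f\in L(n,1)$.

We show that the two halves of Theorem \ref{known} behave differently for \eqref{m}. The continuity criterion holds unchanged for every $p$ and $\gamma$, which in particular answers the question in \cite{BM}. The pointwise bound may require $q>1$. When $\gamma<p-2$, it holds exactly when $q$ exceeds
\begin{equation}\label{qs}
q_*=\frac{n(p-1)}{p-1+(n-1)(1+\gamma)}.
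\end{equation}
When $\gamma=0$ and $p<2$, it holds with $q=1$ in the plane and fails with $q=1$ in every higher dimension.

\begin{rem}
The restriction on $q$ in Theorem \ref{bm} comes from the maximum estimate of Aleksandrov, Bakelman and Pucci, whose optimal exponent has just been found \cite{CTW,HW}. For $\gamma=0$ and $p\ge n$, the number $q_*$ is the exponent given by Pucci's radial example. In that subrange the pointwise bound may therefore also be within reach of the method of \cite{BM}. A maximum estimate always needs $q>n/2$, however, while $q_*<n/2$ for $\gamma=0$ and $p<n$.
\end{rem}

Let us describe the method. As in \cite{W,BM}, we separate a degenerate phase from a non-degenerate one. Krylov--Safonov theory is not available for our data. Compactness comes instead from the Ishii--Lions argument \cite{IL}, applied after a blow-up, and from correcting test functions as in \cite{CCKS,BM,KL}. The non-degenerate phase needs a small perturbation theorem of the type of Savin \cite{Sa}. We prove it by trapping $u$ between two solutions of divergence form equations with a bounded penalization, in the manner of Lewy and Stampacchia \cite{LS}, and showing that the gap between them closes. The planar result rests on an $L^1$ comparison principle, which we derive from the Gauss--Bonnet formula. The counterexample for $n\ge3$ is inspired by Wolff's constructions for harmonic gradients \cite{Wo}.

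Section \ref{n} contains the definitions and the statements, and Section \ref{mn} the proofs. We leave one question open. For $\gamma>p-2$, outside the case $n=2$, $\gamma=0$, we show that $q=2$ is admissible but do not find the best exponent. In particular, for $\gamma=0$, $n\ge3$ and $p<2$ we do not decide the range $1<q<2$.

\section{Notations, preliminaries and statement of the main results}\label{n}

We write $B_r=B_r(0)$. Constants are called universal if they depend only on $n,p,\gamma$. We set
\[
\sigma=p-2-\gamma,\qquad V(\xi)=|\xi|^\gamma\xi,\qquad [f]_E=\sup_{x\in\R^n}\int_E\frac{|f(y)|}{|x-y|^{n-1}}\,dy .
\]
Where $\nabla u\ne0$, equation \eqref{m} reads $\Delta_pu=|\nabla u|^\sigma f$.

Let $\K$ be the class of $f\in L^1_{loc}(\Omega)$ such that $\I^f_1(x,r)\to0$ as $r\to0$, locally uniformly in $x$. By Fubini's theorem, this is the same as $[f]_{B_r(x)}\to0$ locally uniformly. The class $\K$ contains $L(n,1)$, because $|x|^{1-n}\in L(\frac n{n-1},\infty)$. For $\Omega=B_{1/2}$ it also contains $|x_1|^{-1}\big|\log|x_1|\big|^{-3}$, which is in no $L^s_{loc}$ with $s>1$.

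\begin{defn}\label{def}
Let $f\in L^s_{loc}(\Omega)$ for some fixed $s\in[1,\infty)$. A test function in a ball $B\subset\Omega$ is a function $\phi\in C^1(B)$ with $\nabla\phi\ne0$ whose distributional $p$-Laplacian lies in $L^s_{loc}(B)$. We call $u\in C(\Omega)$ a solution of \eqref{m} if, for every such $B,\phi$ and every $\ve>0$,
\begin{itemize}
\item $u-\phi$ has no local maximum in $B$ if $|\nabla\phi|^{-\sigma}\Delta_p\phi\le f-\ve$ a.e.\ in $B$;
\item $u-\phi$ has no local minimum in $B$ if $|\nabla\phi|^{-\sigma}\Delta_p\phi\ge f+\ve$ a.e.\ in $B$.
\end{itemize}
\end{defn}

\begin{rem}\label{cz}
Our results hold for every $s$, with constants independent of $s$. If $s>1$, test functions belong to $W^{2,s}_{loc}$. This follows by applying the $W^{1,s}$ estimate for linear equations with continuous coefficients to difference quotients. Hence the $W^{2,q}$ viscosity solutions of \cite{BM} are solutions in our sense, with $s=q$. If $f$ is continuous, the strong maximum principle shows that a $C^2$ function satisfying \eqref{m} on $\{\nabla u\neq0\}$ is a solution as well.
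\end{rem}

The equation is invariant under rotations. If $u$ is a solution and $\lambda,r>0$, then
\begin{equation}\label{sc}
\tilde u(x)=\frac{u(x_0+rx)-c}{\lambda r}
\end{equation}
is a solution with datum $\tilde f(x)=r\lambda^{-1-\gamma}f(x_0+rx)$, and $[\tilde f]_{B_1}=\lambda^{-1-\gamma}[f]_{B_r(x_0)}$.

We need a uniformly elliptic operator that agrees with $\Delta_p$ near the slope $e_1$. Let $\mathcal R(z)=O(|z|^3)$ be the remainder in the second order Taylor expansion of $|e_1+z|^p/p$ at $0$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put
\[
G(z)=\tfrac12\langle a(e_1)z,z\rangle+\chi\big(z/(2z_0)\big)\mathcal R(z),\qquad \A=\nabla G .
\]
For a small universal $z_0\le1/4$, the matrix $D\A$ is bounded and uniformly positive definite, and
\begin{equation}\label{A}
\A(z)=|e_1+z|^{p-2}(e_1+z)-e_1,\qquad \tfrac12\le|e_1+z|^{\sigma}\le2\qquad\text{for }|z|\le z_0 .
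\end{equation}

\begin{lem}\label{aux}
Let $w\in W^{1,2}(B_1)$ solve $\dv\A(\nabla w)=g$, where $g\in\K$ and $[g]_{B_1}<\infty$. Then $w\in C^1(B_1)$. There are universal $C$ and $\alpha_0\in(0,1)$ such that, for $B_r(x)\subset B_1$ and $\rho\le r/2$,
\begin{align}
\sup_{B_{r/2}(x)}|\nabla w|&\le C\Big(r^{-1}\osc_{B_r(x)}w+[g]_{B_r(x)}\Big),\label{a1}\\
\osc_{B_\rho(x)}\nabla w&\le C\Big((\rho/r)^{\alpha_0}r^{-1}\osc_{B_r(x)}w+[g]_{B_r(x)}\Big).\label{a2}
\end{align}
The Dirichlet problem with such $g$ and $W^{1,2}$ boundary data is uniquely solvable. Two solutions with the same boundary values satisfy
\begin{equation}\label{a3}
\|w_1-w_2\|_{C^{\alpha_0}(\overline{B_1})}\le C[g_1-g_2]_{B_1}.
\end{equation}
\end{lem}

\begin{proof}
In a ball $B$ we have $g=\dv\mathbf G$ with $|\mathbf G|\le C[g]_B$, where $\mathbf G$ is the gradient of the Newtonian potential of $g1_B$. This gives solvability. Since $w_1-w_2$ solves a linear uniformly elliptic equation, \eqref{a3} is the global De Giorgi estimate \cite[Theorems 8.16 and 8.29]{GT}.

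Theorem \ref{known} and Caccioppoli's inequality give $w\in C^1$ and \eqref{a1}. Let $E(\rho)$ be the $L^2$ mean oscillation of $\nabla w$ on $B_\rho(x)$. Comparison with the homogeneous equation gives $E(\theta\rho)\le C\theta^{\alpha_1}E(\rho)+C\theta^{-n/2}[g]_{B_r(x)}$ for $\theta\in(0,1)$ and a universal $\alpha_1>0$. By iteration, $E(\rho)$ is bounded by the right side of \eqref{a2}. Then \eqref{a2} follows from \eqref{km} applied to $w-\langle\xi,\cdot\rangle$, with $\xi$ the mean of $\nabla w$ on $B_{2\rho}(x)$. For $\rho>r/4$ one uses \eqref{a1} instead.
\end{proof}

\subsection{Statement of the main results}

The first theorem is the Riesz potential criterion.

\begin{thm}\label{main}
Let $n\ge2$, $p>1$, $\gamma>-1$, and let $u$ be a solution of \eqref{m} with $f\in\K$. Then $u\in C^1(\Omega)$. There are universal $C$ and $\alpha>0$ such that, for $B_R(x_0)\Subset\Omega$ and $r\le R/2$,
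\begin{align}
\sup_{B_{R/2}(x_0)}|\nabla u|^{1+\gamma}&\le C\Big(R^{-1}\osc_{B_R(x_0)}u\Big)^{1+\gamma}+C[f]_{B_R(x_0)},\label{lip}\\
\osc_{B_r(x_0)}V(\nabla u)&\le C\Big(\frac rR\Big)^{\alpha}\Big(R^{-1}\osc_{B_R(x_0)}u\Big)^{1+\gamma}+C[f]_{B_R(x_0)}.\label{mod}
\end{align}
Moreover, in the open set $\{\nabla u\ne0\}$ the distribution $\Delta_pu$ is a function, and
\begin{equation}\label{weak}
|\Delta_pu|\le4|\nabla u|^\sigma|f|.
\end{equation}
\end{thm}

In particular $\nabla u$ is locally H\"older continuous if $\int_{B_r(x)}|f|\le Mr^{n-1+\ve}$ for all balls and some $\ve>0$. This contains the case $f\in L^m$, $m>n$, treated for $\gamma=0$ in \cite{BM}.

The next two theorems concern the estimate
\begin{equation}\label{pt}
|\nabla u(x_0)|\le C\Big(\I^f_q(x_0,R)^{\frac1{1+\gamma}}+R^{-1}\osc_{B_R(x_0)}u\Big),\qquad C=C(n,p,\gamma,q),
\end{equation}
in which the potential is evaluated only at $x_0$.

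\begin{thm}\label{main1}
Let $u$ be a solution of \eqref{m} with $f\in\K\cap L^2_{loc}$, for instance $f\in L(n,1)$. Then \eqref{pt} holds for all $B_R(x_0)\Subset\Omega$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma<p-2$ and $q>q_*$, or $\gamma=p-2$ and $q\ge1$;
\item[(ii)] $\gamma>p-2$ and $q\ge2$;
\item[(iii)] $n=2$, $\gamma=0$, $p<2$ and $q\ge1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
The estimate \eqref{pt} fails, even among smooth $u$ and $f$, in the following cases:
\begin{enumerate}
\item[(i)] $\gamma<p-2$ and $1\le q\le q_*$;
\item[(ii)] $n\ge3$, $\gamma=0$, $p<2$ and $q=1$.
\end{enumerate}
\end{thm}

Since $1<q_*<n$ when $\gamma<p-2$, we obtain the following.

\begin{cor}
For $\DN u=f$, the estimate \eqref{pt} holds with $q=1$ if and only if $p=2$, or $n=2$ and $p<2$. For $p>2$ it holds if and only if $q>n(p-1)/(n+p-2)$.
\end{cor}

\section{Proof of the main results}\label{mn}

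\subsection{Proof of Theorem \ref{main}}

In the lemmas of this subsection, solutions are defined in a neighbourhood of $\overline{B_1}$ and their data belong to $\K$. We start with the non-degenerate phase.

\begin{lem}\label{flat}
There is a universal $\delta_0\in(0,1)$ with the following property. If $u$ is a solution with $|u-x_1|\le\delta_0$ in $B_1$ and $[f]_{B_1}\le\delta_0$, then $u\in C^1(B_{1/2})$, and in $B_{1/2}$ we have $|\nabla u-e_1|\le z_0$ and $|\Delta_pu|\le2|f|$.
\end{lem}

\begin{proof}
Write $\delta=\delta_0$ and $w=u-x_1$. We shall choose a universal $K\ge1$, and then $\delta$ in terms of $K$. For $0<\ve<\delta$ let
\[
g(x,t)=-2|f(x)|-\ve+\min\{1,t_+/\ve\}\big(4|f(x)|+2\ve+K\delta\big).
\]
By \eqref{a3} and Schauder's fixed point theorem in $C(\overline{B_1})$, there are solutions of
\[
\dv\A(\nabla w^+)=g(x,w^+-w),\qquad \dv\A(\nabla w^-)=-g(x,w-w^-)\qquad\text{in }B_1
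\]
with $w^\pm=\pm2\delta$ on $\partial B_1$. Both right sides are bounded in absolute value by $2|f|+2K\delta$.

\emph{Step 1: $w^-\le w\le w^+$.} By \eqref{a3}, $|w^+-2\delta|\le CK\delta(1-|x|)^{\alpha_0}$. Hence $w^+>w$ for $|x|\ge1-d$, where $d=d(K)\in(0,1/2)$. By \eqref{a1}, $|\nabla w^\pm|\le CK\delta/d\le z_0$ in $B_{1-d/2}$, once $\delta$ is small. Suppose that $w-w^+$ has a positive maximum. It is attained in $B_{1-d}$, and near the maximum point $\phi=x_1+w^+$ is a test function with $\Delta_p\phi=-2|f|-\ve$. By \eqref{A}, $|\nabla\phi|^{-\sigma}\Delta_p\phi\le f-\ve/2$ there, contrary to Definition \ref{def}. The argument for $w^-$ is symmetric.

\emph{Step 2: $w^+-w^-\le2\ve$ in $B_{1/2}$.} Let $h=(w^+-w^--2\ve)_+$. Where $h>0$, one of $w^+-w$ and $w-w^-$ exceeds $\ve$, so $g(x,w^+-w)+g(x,w-w^-)\ge K\delta$. Subtract the two equations, test with $\varphi\min\{1,h/\tau\}$ for $\varphi\ge0$, and let $\tau\to0$. This gives
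\begin{equation}\label{dead}
\dv\big(\mathbf a(x)\nabla h\big)\ge K\delta\,1_{\{h>0\}}\qquad\text{in }B_1,
\end{equation}
where $\mathbf a$ has universal ellipticity constants. In particular $h\le4\delta$.

Fix $x_0\in B_{1/2}$ and let $m(r)=\sup_{B_r(x_0)}h$ for $r\le1/2$. Testing \eqref{dead} with a cutoff function and using Caccioppoli's inequality, we find
\[
K\delta\,|\{h>0\}\cap B_{3r/4}(x_0)|\le Cr^{n-2}m(r).
\]
The local maximum estimate for subsolutions then yields
\[
m(r/2)\le C\Big(\fint_{B_{3r/4}(x_0)}h^2\Big)^{1/2}\le Cm(r)\Big(\frac{m(r)}{K\delta r^2}\Big)^{1/2}.
\]
So $y(r)=m(r)/(K\delta r^2)$ satisfies $y(r/2)\le C_1y(r)^{3/2}$ and $y(1/2)\le16/K$, with $C_1\ge1$ independent of $K$ and $\delta$. Take $K=16C_1^2$. Then $y(2^{-j})\le C_1^{-2}$ for all $j\ge1$, and therefore $h(x_0)=0$.

\emph{Step 3.} By Steps 1 and 2, $w^\pm\to w$ uniformly in $B_{1/2}$ as $\ve\to0$. The gradients $\nabla w^\pm$ are equicontinuous there, by \eqref{a1}, \eqref{a2} and $f\in\K$. The convergence thus holds in $C^1$. It remains to pass to the limit in $\dv\A(\nabla w^+)\ge-2|f|-\ve$ and $\dv\A(\nabla w^-)\le2|f|+\ve$.
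\end{proof}

For the degenerate phase we need stability and compactness.

\begin{lem}\label{stab}
Let $u_k$ be solutions with $[f_k]_{B_1}\to0$, uniformly bounded above in $B_1$, and let $\bar u(x)=\limsup_{k\to\infty,\,y\to x}u_k(y)$. If a smooth $\phi$ touches $\bar u$ from above at $x_0\in B_1$ and $\nabla\phi(x_0)\ne0$, then $\Delta_p\phi(x_0)\ge0$. The symmetric statement holds for the lower relaxed limit.
\end{lem}

\begin{proof}
Suppose $\Delta_p\phi(x_0)<0$. Add $|x-x_0|^4$ to $\phi$, rotate, and rescale by \eqref{sc}. We may then assume that $\bar u-\phi$ has a strict maximum over $\overline{B_1}$ at $x_0=0$, and that $|\nabla\phi-e_1|\le z_0/2$ and $\Delta_p\phi\le-\ve<0$ in $B_1$. Solve
\[
\dv\A(\nabla w_k)=\Delta_p\phi-2|f_k|\ \text{ in }B_1,\qquad w_k=\phi-x_1\ \text{ on }\partial B_1,
\]
and put $\phi_k=x_1+w_k$. By \eqref{a3}, $\phi_k\to\phi$ uniformly. By \eqref{a2}, for $2\rho\le r\le1/2$,
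\[
\limsup_{k\to\infty}\ \sup_{x\in B_{1/2}}\ \osc_{B_\rho(x)}\nabla\phi_k\le C_\phi\big((\rho/r)^{\alpha_0}+r\big).
\]
These two facts imply $\nabla\phi_k\to\nabla\phi$ uniformly in $B_{1/2}$. For large $k$, $\phi_k$ is therefore a test function in $B_{1/2}$ with $|\nabla\phi_k|^{-\sigma}\Delta_p\phi_k\le f_k-\ve/2$. Along a subsequence $u_k-\phi_k$ has a local maximum near $0$, a contradiction.
\end{proof}

\begin{lem}\label{hol}
If $\osc_{B_1}u\le1$ and $[f]_{B_1}\le1$, then $|u(x)-u(y)|\le C|x-y|^{1/2}$ in $B_{3/4}$, with $C$ universal.
\end{lem}

\begin{proof}
Otherwise there are such solutions $u_k$ and points $z_k\in B_{3/4}$ for which
\[
u_k(x)-u_k(y)-k|x-y|^{1/2}-100|x-z_k|^2
\]
has a positive maximum over $\overline{B_1}\times\overline{B_1}$, say at $(x_k,y_k)$. Then $|x_k-z_k|\le1/10$, and $\rho_k=|x_k-y_k|$ lies in $(0,k^{-2}]$. We may assume $(x_k-y_k)/\rho_k\to\omega$. Put
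\[
U_k(x)=\frac{u_k(x_k+\rho_kx)-u_k(x_k)}{k\rho_k^{1/2}},\qquad W_k(y)=\frac{u_k(y_k+\rho_ky)-u_k(y_k)}{k\rho_k^{1/2}} .
\]
These are rescalings \eqref{sc} with $\lambda=k\rho_k^{-1/2}\to\infty$, so their data tend to zero in $[\,\cdot\,]_{B_1}$. They vanish at $0$, and maximality gives
\[
U_k(x)-W_k(y)\le|\omega+x-y|^{1/2}-1+o(1)\qquad\text{uniformly for }x,y\in B_1.
\]
Thus $U_k$ is bounded above and $W_k$ is bounded below.

Pass to a subsequence along which $-U_k$ and $W_k$ $\Gamma$-converge. Then the relaxed limits $\overline U(x)$ and $\underline W(y)$ are attained along full sequences of points. Hence $\overline U(x)-\underline W(y)\le|\omega+x-y|^{1/2}-1$, with $\overline U(0)=\underline W(0)=0$. The theorem on sums \cite[Theorem 3.2]{CIL} gives $(\omega/2,X)\in\overline J^{2,+}\overline U(0)$ and $(\omega/2,Y)\in\overline J^{2,-}\underline W(0)$ with $X\le Y$. Since $t^{1/2}$ has negative second derivative, they can be chosen with $\langle(X-Y)\omega,\omega\rangle<0$. So $\tr(a(\omega)X)<\tr(a(\omega)Y)$. But Lemma \ref{stab} gives $\tr(a(\omega)X)\ge0\ge\tr(a(\omega)Y)$.
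\end{proof}

\begin{lem}\label{step}
There are universal $\ve_0\in(0,8^{-1-\gamma}\delta_0]$, $\eta\in(0,1/2)$ and $C_0$ such that, if $\osc_{B_1}u\le1$ and $[f]_{B_1}\le\ve_0$, then some affine $\ell$ satisfies $|\nabla\ell|\le C_0$ and $|u-\ell|\le\delta_0\eta/8$ in $B_\eta$.
\end{lem}

\begin{proof}
A $p$-harmonic function in $B_{3/4}$ with oscillation at most $1$ has gradient at most $C_0$ at $0$. In $B_{1/2}$ it differs from its tangent plane at $0$ by at most $C_0|x|^{1+\beta}$, with $\beta>0$ \cite{Db,Le}. Fix $\eta$ with $C_0\eta^\beta<\delta_0/8$. If no $\ve_0$ works, there are counterexamples $u_k$ with $u_k(0)=0$ and $[f_k]_{B_1}\to0$. By Lemma \ref{hol}, a subsequence converges uniformly in $B_{3/4}$. The limit is $p$-harmonic by Lemma \ref{stab}, since by \cite{JLM} it suffices to test where the gradient does not vanish. Its tangent plane at $0$ serves as $\ell$ for large $k$, a contradiction.
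\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $B_R(x_0)=B_1$. We may assume $\Lambda=\osc_{B_1}u>0$. Put
\[
r_j=\eta^j,\qquad\lambda_j=\max\big\{2^{-j}\Lambda,\ ([f]_{B_1}/\ve_0)^{1/(1+\gamma)}\big\},
\]
and consider the statement
\[
[H_j]\qquad \osc_{B_{r_j}}u\le\lambda_jr_j .
\]
It holds for $j=0$. Let $k$ be the last index up to which it holds, with $k=\infty$ if it never fails.

Suppose $k<\infty$. Lemma \ref{step} and \eqref{sc} give an affine $\ell$ with $|\nabla\ell|\le C_0\lambda_k$ and $|u-\ell|\le\delta_0\lambda_kr_{k+1}/8$ in $B_{r_{k+1}}$. We must have $|\nabla\ell|>\lambda_k/8$, or else $[H_{k+1}]$ would hold. After a rotation, the rescaling \eqref{sc} with $\lambda=|\nabla\ell|$ and $r=r_{k+1}$ therefore satisfies the hypotheses of Lemma \ref{flat}. By that lemma and \eqref{a2},
\begin{equation}\label{nd}
\sup_{B_{r_{k+1}/2}}|\nabla u|\le C\lambda_k,\qquad \osc_{B_\rho}V(\nabla u)\le C\Big(\frac\rho{r_k}\Big)^{\alpha_0}\lambda_k^{1+\gamma}+C[f]_{B_1}\quad\text{for }\rho\le\frac{r_{k+1}}4.
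\end{equation}

Whether or not $k$ is finite, it follows that $\osc_{B_\rho}u\le C\lambda_0\rho$ for all $\rho\le1$. Applying this in the balls $B_{R/2}(x)$, $x\in B_{R/2}(x_0)$, we see that $u$ is locally Lipschitz and that \eqref{lip} holds for the essential supremum.

Now let $r_{j+1}/4<\rho\le r_j/2$ with $j\le k$. Then \eqref{lip} in $B_{r_j}$ and $[H_j]$ give
\[
|V(\nabla u)|\le C\lambda_j^{1+\gamma}\le C2^{-j(1+\gamma)}\Lambda^{1+\gamma}+C[f]_{B_1}\qquad\text{a.e.\ in }B_\rho.
\]
Together with \eqref{nd}, this proves \eqref{mod} for the essential oscillation, with
\[
\alpha=\min\{\alpha_0,(1+\gamma)\log2/\log(1/\eta)\}.
\]
Take $R=\sqrt r$ in \eqref{mod}, and use the Lipschitz bound and $f\in\K$. We find that $V(\nabla u)$ has a continuous representative, so $u\in C^1$. Finally, if $\nabla u(x_0)\ne0$, then Lemma \ref{flat} applies to \eqref{sc} with $\lambda=|\nabla u(x_0)|$ and $r$ small. In view of \eqref{A}, it gives \eqref{weak}.
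\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $u$ be as in Theorem \ref{main1}. Put
\[
t=|\nabla u|,\qquad b=\max\{p-1,1+\gamma\},\qquad v=t^b.
\]
By \eqref{weak} and Remark \ref{cz}, $u\in W^{2,2}_{loc}(\{t>0\})$. The function $F=t^{b-1}\DN u\,1_{\{t>0\}}$ satisfies $|F|\le4t^{b-1-\gamma}|f|$, so it lies in $L^2_{loc}(\Omega)$. The first lemma carries us across the critical set. It uses a divergence identity of the kind found in \cite{CM,DPZZ}.

\begin{lem}\label{sec}
We have $t^{b-1}\nabla u\in W^{1,2}_{loc}(\Omega)$. For $k>0$ and $\varphi\in C^1_c(\Omega)$,
\begin{align}
\int\varphi^2|\nabla(v-k)_+|^2&\le C\int(v-k)_+^2|\nabla\varphi|^2+C\int\varphi^2F^2,\label{c1}\\
\int_{\{t>0\}}\varphi^2t^{2b-2}|\nabla^2u|^2&\le C\int v^2|\nabla\varphi|^2+C\int\varphi^2F^2.\label{c2}
\end{align}
\end{lem}

\begin{proof}
On $\{t>0\}$ let $\nu=\nabla u/t$, and write $\nabla t=m\nu+\zeta$ with $\zeta\perp\nu$. Let $T$ be the restriction of the form $\nabla^2u$ to $\nu^\perp$, and let $y=\tr T$. Then $\DN u=y+(p-1)m$. The field $X=(\nu\cdot\nabla)\nu-\nu\dv\nu=(\zeta-y\nu)/t$ has divergence $(|T|^2-y^2)/t^2$. This is a direct computation for smooth $u$, and it extends to $C^1\cap W^{2,2}$ by approximation.

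Take $H(t)=v(v-k)_+$, which vanishes near $\{t=0\}$. In all of $\Omega$,
\[
\dv(HX)=t^{-2}\big[H(|T|^2-y^2)+tH'(|\zeta|^2-my)\big].
\]
On $\{v>k\}$ we have $bv^2\le tH'\le2bv^2$ and $tH'\ge2bH\ge2(p-1)H$. Since $-my=(y^2-y\DN u)/(p-1)$, it follows that on this set
\[
\dv(HX)\ge t^{-2}H|T|^2+c\,t^{2b-2}(|\zeta|^2+y^2+m^2)-CF^2 .
\]
Also $|HX|\le(v-k)_+t^{b-1}(|\zeta|+|y|)$. Multiply by $\varphi^2$, integrate by parts and use Young's inequality. This gives \eqref{c1}, with the extra term $\int\varphi^2t^{-2}H|T|^2$ on the left. Letting $k\to0$ gives \eqref{c2}. The fields $(v-k)_+\nu$ are then bounded in $W^{1,2}_{loc}(\Omega)$, and they converge uniformly to $t^{b-1}\nabla u$.
\end{proof}

In all three cases we may assume, by \eqref{sc}, that
\begin{equation}\label{norm}
B_R(x_0)=B_1,\qquad u(0)=0,\qquad\osc_{B_1}u\le1,\qquad\I^f_q(0,1)\le1 .
\end{equation}
We have to show that $|\nabla u(0)|\le C$. Note that \eqref{norm} implies
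\begin{equation}\label{sum}
\sum_{j\ge0}2^{-j}\rho\,\Big(\fint_{B_{2^{-j}\rho}}|f|^q\Big)^{1/q}\le C\qquad\text{for }\rho\le3/4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}, case \textup{(i)}]
As in \cite{APR}, we view \eqref{m} as a $p$-Poisson equation. Here $b=p-1$, so $t^{p-2}\nabla u\in W^{1,2}_{loc}$, and its derivative vanishes a.e.\ on $\{t=0\}$. Hence $g=\Delta_pu$ satisfies $|g|\le4t^\sigma|f|$ in all of $\Omega$.

Let $\vartheta=\sigma/(p-1)\in[0,1)$. If $\sigma>0$, the condition $q>q_*$ says exactly that $\vartheta q'<n/(n-1)$, and we put $l=\max\{1,\vartheta q'\}$. If $\sigma=0$ we put $l=1$. The quantity $J(\rho)=\int_{B_\rho}|g(y)||y|^{1-n}dy$ is bounded for $\rho\le1$, because $t$ is bounded and $f\in\K$.

Let $1/4\le\rho<\rho'\le3/4$ and $d=\rho'-\rho$. Caccioppoli's inequality gives $\int_{B_{\rho+d/2}}t^p\le Cd^{-p}(1+J(\rho'))$. So \eqref{km} in $B_{d/2}(x)$ yields
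\begin{equation}\label{w1}
t(x)^{p-1}\le C\int_{B_{\rho'}}\frac{|g(y)|}{|x-y|^{n-1}}dy+Cd^{-n-p}(1+J(\rho'))\qquad\text{for }x\in B_\rho.
\end{equation}
Since $l<n/(n-1)$, we have $\big(\fint_{B_r}|x-y|^{(1-n)l}dx\big)^{1/l}\le C|y|^{1-n}$ for every $r>0$. By Minkowski's inequality,
\[
\sup_{r\le\rho}\Big(\fint_{B_r}t^{(p-1)l}\Big)^{1/l}\le Cd^{-n-p}(1+J(\rho')).
\]
A dyadic decomposition, H\"older's inequality and \eqref{sum} now give
\[
J(\rho)\le C\sum_{j\ge0}2^{-j}\fint_{B_{2^{-j}\rho}}t^\sigma|f|\le C\big(d^{-n-p}(1+J(\rho'))\big)^{\vartheta}\le\tfrac12J(\rho')+Cd^{-\frac{n+p}{1-\vartheta}}.
\]
The iteration lemma \cite[Lemma 6.1]{Gi} gives $J(1/2)\le C$. We conclude by \eqref{w1} with $x=0$, $\rho=1/4$ and $\rho'=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, case \textup{(ii)}]
We may take $q=2$. Here $b=1+\gamma$ and $|F|\le4|f|$.

We first bound $v$ in $L^2(B_{1/2})$. Let $\varphi$ be a cutoff between $B_{1/2}$ and $B_{3/4}$, and let $Y=1+\int\varphi^{2b+2}t^{2b}$. Choose a smooth $\psi\ge0$ with $\psi(t)=0$ for $t\le1$ and $\psi(t)=t^{2b-2}$ for $t\ge2$. We integrate $\int\varphi^{2b+2}\psi(t)\nabla u\cdot\nabla u$ by parts, and use $|u|\le1$ and \eqref{c2} with the cutoff $\varphi^{b+2}$. This gives
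\begin{align*}
Y&\le C+C\int_{\{t>1\}}\varphi^bt^{b-1}\big(\varphi^{b+2}t^{b-1}|\nabla^2u|+\varphi^{b+1}t^b\big)\\
&\le C+CY^{1/2}\Big(\int_{\{t>1\}}\varphi^{2b}t^{2b-2}\Big)^{1/2}.
\end{align*}
For $t>1$ we have $\varphi^{2b}t^{2b-2}\le\ve\varphi^{2b+2}t^{2b}+\ve^{-b}$, as one sees by comparing $(\varphi t)^2$ with $1/\ve$. Hence $Y\le C$.

Next we run the De Giorgi iteration with potentials, as in \cite{KiM,BeM}. With $\delta>0$ to be chosen, put
\[
r_j=2^{-j-1},\quad k_0=1,\quad d_j=\delta^{-1}\Big(\fint_{B_{r_j}}(v-k_j)_+^2\Big)^{1/2},\quad k_{j+1}=k_j+d_j.
\]
Then $|\{v>k_{j+1}\}\cap B_{r_j}|\le\delta^2|B_{r_j}|$. H\"older's inequality, the embedding $W^{1,2}\subset L^{2n/(n-1)}$ and \eqref{c1} give
\[
\delta d_{j+1}\le C\delta^{1/n}\Big(\delta d_j+r_j\Big(\fint_{B_{r_j}}f^2\Big)^{1/2}\Big).
\]
Fix $\delta$ with $C\delta^{1/n}\le1/2$. By \eqref{sum}, $\sum d_j\le C$. Since $d_j\to0$ and $v$ is continuous, $v(0)\le\lim k_j\le C$.
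\end{proof}

For the rest of this subsection, $n=2$, $\gamma=0$ and $1<p<2$, and the letter $v$ is freed for other use. For $u\in C^1\cap W^{2,2}$ we set $\DN u=0$ on $\{\nabla u=0\}$, where $\nabla^2u=0$ a.e. The argument depends on both coefficients being positive in the identity
\begin{equation}\label{split}
\DN u=(p-1)\Delta u+(2-p)|\nabla u|\kappa_u,\qquad\kappa_u=\dv\frac{\nabla u}{|\nabla u|}.
\end{equation}

A \emph{barrier} on a disc $Q$ is a rational function $v$, smooth on $\overline Q$, such that $\nabla v\ne0$ and $\DN v\le0$ on $\overline Q$, and every set $\{v<c\}\cap\partial Q$ is connected. The last condition holds if $v$ is an increasing function of $|x-z|$ with $z\notin\overline Q$. It also holds if $\diam Q\cdot\sup_Q|\nabla^2v|$ is small compared with $|\nabla v|$ at the centre.

\begin{lem}\label{gb}
Let $Q\subset B_2$ be a disc, let $u\in C^1(\overline Q)\cap W^{2,2}(Q)$, and let $v$ be a barrier on $Q$ with $|\nabla v|\ge c_0$. Suppose that $u\ge v+h$ on a path $\Gamma\subset Q$ of diameter at least $d$, where $h,d>0$. If the component of $\{x\in\overline Q:u>v\}$ containing $\Gamma$ does not meet $\partial Q$, then
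\[
\int_Q|\DN u|\ge c(p)\min\{c_0d,\ hd^2\}.
\]
\end{lem}

\begin{proof}
The map $u\mapsto\DN u$ is continuous from $C^1\cap W^{2,2}$ to $L^1$. We approximate $u$ strictly from below and halve $h$. So we may assume that $u$ is a polynomial and that the component $D$ in question satisfies $\overline D\subset Q$. By the coarea formula, $u-v$ has a regular value $\tau\in(0,h)$ such that
\begin{equation}\label{coa}
\int_{\Sigma}|\nabla(u-v)|^{-1}\le C/h,\qquad\text{where }\Sigma=D\cap\{u-v=\tau\}.
\end{equation}
Replace $v$ by $v+\tau$, keeping $D$ and $\Sigma$. Let $U=\max\{u,v\}$ in $D$ and $U=v$ in $\overline Q\setminus D$. This is a Lipschitz semialgebraic function, equal to $v$ near $\partial Q$.

\emph{Step 1: filling the lakes.} Define
\[
\hat U(x)=\inf\Big\{\max_{\Gamma'}U:\ \Gamma'\text{ is a path in $\overline Q$ from $x$ to }\partial Q\Big\}.
\]
Then $\hat U$ is Lipschitz, $\hat U\ge U$, and $\hat U=v$ on $\partial Q$. The set $S_c=\{\hat U<c\}$ is the union of those components of $\{U<c\}$ that meet $\partial Q$. Each component of $\{\hat U>U\}$, which we call a lake, is a component of some $\{U<c\}$, and $\hat U=c$ on it.

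Every lake contains a component of the set of local minimum points of $U$. That set is semialgebraic, so there are finitely many lakes. Hence $Q$ is divided by finitely many smooth arcs into regions on each of which $\hat U$ equals $u$, $v$ or a constant. At every point $\hat U$ is touched from below by one of these smooth functions. Its normal derivative can therefore only jump upwards across an arc. Below, derivatives of $\hat U$ are taken region by region.

Let $E=\{\hat U>v\}$, an open set containing $\Gamma$. The divergence theorem on each region gives
\begin{equation}\label{g1}
\int_{\partial E}|\nabla(\hat U-v)|\le\int_E(\Delta v-\Delta\hat U),
\end{equation}
where the gradient on the left is the trace from $E$.

\emph{Step 2: curvature.} We exclude finitely many values of $c$ and assume that $\{v<c\}$ is not empty. Since $v$ has no interior extremum and $\{v<c\}\cap\partial Q$ is connected, $\{v<c\}$ is connected and has no holes. Its Euler characteristic is $1$. The set $S_c$ coincides with $\{v<c\}$ near $\partial Q$, and each of its components meets $\partial Q$. So $S_c$ is connected, and its Euler characteristic is at most $1$.

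The corners of $S_c$ inside $Q$ are corners of $\{u<c\}\cap\{v<c\}$, so they are convex. Apply the Gauss--Bonnet formula to $S_c$ and to $\{v<c\}$. The contributions from $\partial Q$ agree, and we get
\[
\int_{Q\cap\partial S_c}\kappa_{\hat U}\le\int_{Q\cap\{v=c\}}\kappa_v .
\]
Integrating in $c$ by the coarea formula, and using $\hat U=v$ outside $E$, we obtain
\begin{equation}\label{g2}
0\le\int_E\big(|\nabla v|\kappa_v-|\nabla\hat U|\kappa_{\hat U}\big).
\end{equation}

\emph{Step 3.} On each region in $E$, $\hat U$ equals $u$ or a constant. By \eqref{split}, \eqref{g1} and \eqref{g2},
\[
(p-1)\int_{\partial E}|\nabla(\hat U-v)|\le\int_E(\DN v-\DN\hat U)\le\int_Q|\DN u|.
\]
The length of $\partial E$ is at least $d$. On arcs of $\partial E$ that border a lake, the integrand on the left is $|\nabla v|\ge c_0$. The other arcs lie in $\Sigma$, and there the integrand is $|\nabla(u-v)|$. One of the two families has length at least $d/2$. In the first case the integral is at least $c_0d/2$. In the second it is at least $c\,hd^2$, by \eqref{coa} and the Cauchy--Schwarz inequality.
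\end{proof}

Lemma \ref{gb} does not see spikes of small diameter, so we measure flatness in a way that ignores them. For continuous $w$ let
\[
\langle w\rangle_r=\sup\Big\{\min_\Gamma|w|:\ \Gamma\subset\overline{B_{2r}}\text{ is a path from $\partial B_r$ to }\partial B_{2r}\Big\}.
\]

\begin{lem}\label{imp}
There are $\theta\in(0,1/4)$, $\ve_1>0$ and $C$, depending only on $p$, with the following property. Let $u\in C^1(\overline{B_2})\cap W^{2,2}(B_2)$ and let $\ell$ be affine, with $\langle u-\ell\rangle_1\le1$ and $\|\DN u\|_{L^1(B_2)}\le\ve_1$. Then some affine $\ell'$ satisfies $\langle u-\ell'\rangle_\theta\le\theta/2$ and $|\nabla\ell'-\nabla\ell|\le C$.
\end{lem}

\begin{proof}
For $A\in\R^2$ and $|\omega|=1$, consider the equations
\begin{equation}\label{lim}
\DN\big(w+\langle A,x\rangle\big)=0\qquad\text{and}\qquad\tr\big(a(\omega)\nabla^2w\big)=0 .
\end{equation}
Solutions of either one with $|w|\le1$ in $B_1$ obey an interior $C^{1,\beta}$ estimate that is independent of $A$ and $\omega$. This is classical except for large $|A|$, where it follows from Lemmas \ref{flat} and \ref{aux} with $f=0$; see also \cite[Lemma 3.2]{APR}. Fix a dyadic $\theta$ such that every such $w$ differs from its tangent plane at $0$ by less than $\theta/2$ on $\overline{B_{2\theta}}$. Let $C$ bound $|\nabla w(0)|$.

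If no $\ve_1$ works, there are counterexamples $u_k,\ell_k$ with $\|\DN u_k\|_{L^1(B_2)}\to0$. Put $w_k=u_k-\ell_k$ and $A_k=\nabla\ell_k$. We may assume that either $A_k\to A$, or $|A_k|\to\infty$ and $A_k/|A_k|\to\omega$. The corresponding equation in \eqref{lim} will be called the limit equation.

After passing to a subsequence, the limits
\[
M(O,d)=\lim_{k\to\infty}\ \sup\Big\{\min_\Gamma w_k:\ \Gamma\subset O\text{ is a path},\ \diam\Gamma\ge d\Big\}\in[-\infty,\infty]
\]
exist for all rational open discs $O\subset B_1$ and all rational $d>0$, and likewise for $-w_k$. Define the upper semicontinuous function $\overline w(x)=\inf_{O\ni x}\sup_dM(O,d)$, and define $-\underline w$ in the same way from $-w_k$. We use the following two properties and their counterparts for $\underline w$.
\begin{enumerate}
\item[(P1)] If $\overline w(x)>\lambda$ and $O$ is a neighbourhood of $x$, then there is $d>0$ such that $O\cap\{w_k>\lambda\}$ contains a path of diameter at least $d$ for all large $k$.
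\item[(P2)] If $\psi$ is continuous and $\overline w<\psi$ on a compact set $K\subset B_1$, then the diameters of paths in $K\cap\{w_k\ge\psi\}$ tend to zero uniformly as $k\to\infty$.
\end{enumerate}
The first is immediate. For the second, cover $K$ by finitely many discs $O$ with $\sup_dM(O,d)<\inf_O\psi$, and use a Lebesgue number of the cover.

\emph{Step 1: $-1\le\underline w\le\overline w\le1$.} Let $\overline w(x)>\lambda+3h$ with $h>0$. Apply (P1) and Lemma \ref{gb} on $B_2$, with the barrier $\ell_k+\lambda+h\pm hx_1/2$. The sign is chosen so that the slope is at least $h/2$. We conclude:
\begin{enumerate}
\item[(P3)] If $\overline w(x)>\lambda$ and $O$ is a neighbourhood of $x$, then $\{w_k>\lambda\}$ contains a path from $O$ to $\partial B_2$ for all large $k$.
\end{enumerate}
Since $\langle w_k\rangle_1\le1$, this gives $\overline w\le1$, and symmetrically $\underline w\ge-1$. Next, let $\lambda<\lambda'$. In any closed square, either $\{w_k>\lambda\}$ joins the left and right sides or $\{w_k<\lambda'\}$ joins the top and bottom. By (P2), this rules out $\overline w(x)<\lambda<\lambda'<\underline w(x)$.

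\emph{Step 2: $\overline w$ is a viscosity subsolution of the limit equation, and $\underline w$ is a supersolution.} In the first equation of \eqref{lim} we test only where the total gradient is non-zero. Suppose that a quadratic polynomial $\psi$ touches $\overline w$ strictly from above at $x_0$ and is a strict supersolution there. For small $r$ and all large $k$, the function $\ell_k+\psi$ is a barrier on $Q=B_r(x_0)$, with gradient bounded away from zero. Choose $h>0$ with $\overline w<\psi-2h$ on $K=\overline Q\setminus B_{r/2}(x_0)$. By (P1) and Lemma \ref{gb}, used with the barrier $\ell_k+\psi-2h$, the set $\{w_k>\psi-2h\}$ contains a path crossing $K$ for large $k$. This contradicts (P2).

\emph{Step 3: $\overline w=\underline w$.} We adapt Serrin's proof of the planar Harnack inequality \cite{Se}. If $A_k\to A$, then for this step only we add $\langle A_k,x\rangle$ to $w_k$ and $\langle A,x\rangle$ to $\overline w$ and $\underline w$. This preserves (P1)--(P3), so in that case we may assume $A_k=0$.

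Suppose $\underline w(x_0)<\lambda<\overline w(x_0)$. For small $r$ let $Q=B_r(x_0)$ and $M=r+\sup_{B_{2r}(x_0)}\overline w$. By (P3) for $\underline w$, there are paths $\Gamma_k\subset\overline{B_{r/2}(x_0)}\cap\{w_k<\lambda\}$ whose endpoints are at least $r/4$ apart. Along a subsequence the endpoints converge to points $P_1,P_2$. Let $y$ be their midpoint. Let $z^\pm$ be the two points at distance $2r$ from $y$ on the perpendicular bisector of $P_1P_2$. Then $|x-z^\pm|\ge r/2$ on $\overline Q$.

Fix $c=10^{-3}$ and an integer $N$ with $(2N+1)(p-1)>1$. Put
\[
\psi^\pm(x)=M-5^{-2N}(M-\lambda)\bigg[\Big(\frac{(2+c)r}{|x-z^\pm|}\Big)^{2N}-1\bigg].
\]
We have $\tr(a(\xi)\nabla^2\psi^\pm)<0$ for all $\xi\ne0$. So for large $k$ the functions $\ell_k+\psi^\pm$ are barriers on $Q$, with gradients bounded away from zero. Moreover:
\begin{itemize}
\item $\psi^\pm>\lambda$ on $\overline Q$;
\item $\psi^\pm\ge M$ where $|x-z^\pm|\ge(2+c)r$;
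\item $\psi^\pm\le M-c_1(M-\lambda)$ on $B_{cr/2}(y)$, for some $c_1=c_1(p)>0$.
\end{itemize}

We claim that
\begin{equation}\label{drop}
\overline w\le M-c_1(M-\lambda)\qquad\text{in }B_{cr/2}(y).
\end{equation}
If not, (P1) and Lemma \ref{gb} give, for large $k$, two paths $\Gamma^\pm\subset\overline Q\cap\{w_k>\psi^\pm\}$ from a common point of $B_{cr/2}(y)$ to $\partial Q$. By (P2) with $\psi=M$, the path $\Gamma^\pm$ stays in $O^\pm=B_{(2+2c)r}(z^\pm)$. The part of $\overline{O^\pm}$ that lies on or beyond the line $P_1P_2$, as seen from $z^\pm$, is contained in $B_{r/10}(y)$. Hence $\Gamma^+$ and $\Gamma^-$ end on opposite sides of that line.

Join the ends of $\Gamma_k$ to $P_1$ and $P_2$ by short segments, and continue outwards along the line to $\partial Q$. The path $\Gamma^+\cup\Gamma^-$ must meet the resulting path. It misses the added segments, which lie outside $O^+\cup O^-$. It also misses $\Gamma_k$, on which $w_k<\lambda<\psi^\pm$. This contradiction proves \eqref{drop}.

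Now use Step 2 to compare $\overline w$ with $M-c_2(M-\lambda)\big[(r/|x-y|)^{2N}-1\big]$ in the annulus $B_r(y)\setminus B_{cr/4}(y)$, where $c_2=c_2(p)$ is small. Since $|x_0-y|\le r/2$, this and \eqref{drop} give $\overline w(x_0)\le M-c_3(M-\lambda)$ with $c_3=c_3(p)>0$. As $r\to0$ we have $M\to\overline w(x_0)>\lambda$, a contradiction.

\emph{Step 4.} The function $w=\overline w=\underline w$ is continuous, $|w|\le1$, and $w$ solves the limit equation (we use \cite{JLM} again). Let $\ell$ be its tangent plane at $0$. Then $|w-\ell|<\theta/2$ on $\overline{B_{2\theta}}$, and (P2) gives $\langle w_k-\ell\rangle_\theta\le\theta/2$ for large $k$. So $\ell'=\ell_k+\ell$ has the required properties, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, case \textup{(iii)}]
Assume \eqref{norm} with $q=1$. Here $b=1$, so Lemma \ref{sec} gives $u\in W^{2,2}_{loc}$, and $|\DN u|\le4|f|$. Put
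\[
r_j=\theta^j/4,\qquad m_j=(\ve_1r_j)^{-1}\|\DN u\|_{L^1(B_{2r_j})},\qquad E_0=4+m_0,\qquad E_{j+1}=\tfrac12E_j+m_{j+1}.
\]
By \eqref{sum}, $\sum E_j\le C$. Start from $\ell_0=0$ and apply Lemma \ref{imp} successively to $u(r_jx)/(E_jr_j)$. We obtain affine functions $\ell_j$ with $\langle u-\ell_j\rangle_{r_j}\le E_jr_j$ and $|\nabla\ell_{j+1}-\nabla\ell_j|\le CE_j$.

Let $\ell$ be the tangent plane of $u$ at $0$. Using a suitable radial segment as the path, we see that
\[
r_j|\nabla\ell-\nabla\ell_j|\le\langle\ell-\ell_j\rangle_{r_j}\le E_jr_j+o(r_j).
\]
Hence $|\nabla u(0)|=\lim|\nabla\ell_j|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The first example is a slowly truncated fundamental solution.

\begin{proof}[Proof of Theorem \ref{main2}, case \textup{(i)}]
It suffices to take $q=q_*$. Let $\mu=(n-1)(1+\gamma)/(p-1)$, so that $q_*=n/(1+\mu)>1$. Choose a smooth non-decreasing $\zeta$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, such that $\zeta^{1/(1+\gamma)}$ is smooth. For $N\ge1$ let $u$ be a radial function with
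\[
u'(r)=\big(r^{-\mu}\zeta(N^{-1}\log r)\big)^{1/(1+\gamma)}.
\]
It is smooth in $\R^n$ and solves \eqref{m} with
\[
f=\frac{p-1}{1+\gamma}\,r^{-\mu}\big(r^\mu(u')^{1+\gamma}\big)'=\frac{p-1}{(1+\gamma)N}\,r^{-1-\mu}\zeta'(N^{-1}\log r).
\]
Thus $f\in C_c^\infty(B_{1/2})$ and $\int|f|^{q_*}=CN^{1-q_*}$. At $x_0=e_1$ we have $|\nabla u|=1$, while for every $R$
\[
\I^f_{q_*}(e_1,R)\le C\|f\|_{L^{q_*}}\int_{1/2}^\infty\rho^{-1-\mu}d\rho\le CN^{1/q_*-1}.
\]
Since $u'(r)\to0$ at infinity, $R^{-1}\osc_{B_R(e_1)}u\to0$ as $R\to\infty$. Letting $R\to\infty$ and then $N\to\infty$ contradicts \eqref{pt}.
\end{proof}

From now on $n\ge3$, $\gamma=0$ and $1<p<2$. We write $\xi=(\xi_1,\xi')$ and $S(\xi)=\xi_1^2-|\xi'|^2$. The dimension enters through the following lemma.

\begin{lem}\label{cubic}
There is $g\in C_c^\infty(\R^n)$, $g\ge0$, such that the decaying solution of $\Delta w=g$ satisfies $\int S(\nabla w)g>0$.
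\end{lem}

\begin{proof}
Write $x=(y,z)\in\R^2\times\R^{n-2}$. Let $g_0(y)\ge0$ be smooth, radial, and positive exactly for $|y|<1$. Let $h(y)$ be a smooth radial solution of $\Delta h=g_0$. With subscripts denoting derivatives,
\[
(h_1^2-h_2^2)\Delta h=\partial_1\big(\tfrac13h_1^3-h_1h_2^2\big)+\partial_2\big(h_1^2h_2-\tfrac13h_2^3\big).
\]
Since $|\nabla h|=O(|y|^{-1})$, we get $\int_{\R^2}S(\nabla h)g_0=0$.

At $y=(0,1)$ we have $h_{22}=-|\nabla h|<0$. So we can choose $\varphi\in C_c^\infty(\R^n)$, $\varphi\not\equiv0$, supported where $g_0>0$ and $h_{22}<0$. Consider the cubic polynomial
\[
P(\tau)=\int_{\R^n}\big[S(\nabla h+\tau\nabla\varphi)(g_0+\tau\Delta\varphi)-S(\nabla h)g_0\big],
\]
and let $Z=(h_1,-h_2,0,\dots,0)$. After an integration by parts, the coefficient of $\tau^2$ is
\[
\int\big[S(\nabla\varphi)\Delta h+|\nabla\varphi|^2\dv Z-2\langle DZ\,\nabla\varphi,\nabla\varphi\rangle\big]=-2\int h_{22}|\nabla_z\varphi|^2>0 .
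\]
Thus $P(\tau)+P(-\tau)>0$ for $\tau\ne0$. Fix a small $\tau$ with $P(\tau)>0$ and $g_0+\tau\Delta\varphi\ge0$.

Let $\chi_0\ge0$ be a cutoff function on $\R^{n-2}$, equal to $1$ near $0$. Let $w_R$ be the decaying solution of $\Delta w_R=g_0(y)\chi_0(z/R)$. The kernel $|x|^{1-n}$ is integrable over $\{|y|\le2\}$. Therefore $\nabla w_R-\chi_0(z/R)\nabla h\to0$ uniformly on $\{|y|\le1\}$ as $R\to\infty$, and so $\int S(\nabla w_R)\Delta w_R=o(R^{n-2})$. Now add to $w_R$ at least $cR^{n-2}$ translates of $\tau\varphi$ in the $z$ variables, with disjoint supports contained in $\{\chi_0(z/R)=1\}$. The Laplacian stays non-negative, and each translate increases the integral by $P(\tau)+o(1)$. For large $R$ the integral is positive.
\end{proof}

Let $L=\tr(a(e_1)\nabla^2)=\Delta+(p-2)\partial_{11}$. We now build a perturbation of $x_1$ whose flux at infinity is larger than the $L^1$ norm of its datum.

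\begin{lem}\label{prof}
There is $W\in C^\infty(\R^n)$ with $|\nabla W|\le1/4$ and $|\nabla^jW|\le C(1+|x|)^{2-n-j}$ for $j=0,1,2$, such that $LW\in L^1$ and
\[
\int_{\R^n}|\DN(x_1+W)|<\int_{\R^n}LW .
\]
\end{lem}

\begin{proof}
Stretch the variable $x_1$ by $\sqrt{p-1}$ in Lemma \ref{cubic} and normalize. We obtain $0\le g\in C_c^\infty$ with $\int g=1$, such that the decaying solution of $Lw=g$ satisfies
\[
\mathcal J=\int\big((p-1)(\partial_1w)^2-|\nabla'w|^2\big)g>0.
\]
For small $\ve>0$ let $W$ be the finite energy solution of $\dv\A(\nabla W)=\ve g$ in $\R^n$ that vanishes at infinity. It solves a linear equation with bounded measurable coefficients. The Green function bounds of \cite{LSW} give $|W|\le C\ve(1+|x|)^{2-n}$. Interior $C^{1,\alpha}$ and Schauder estimates then give $|\nabla^jW|\le C\ve(1+|x|)^{2-n-j}$ for $j\le2$. In particular $|\nabla W|\le z_0$ for small $\ve$, and $W/\ve\to w$ in $C^1_{loc}$ as $\ve\to0$.

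We have
\[
LW-\ve g=\dv\big(a(e_1)\nabla W-\A(\nabla W)\big),\qquad \ve g\,\partial_1W=\dv\big(\partial_1W\,\A(\nabla W)-G(\nabla W)e_1\big).
\]
Both fields are $O(|x|^{2-2n})$, and $LW=O(|x|^{1-2n})$. Hence $\int LW=\ve$ and $\int g\,\partial_1W=0$. By \eqref{A}, $\DN(x_1+W)=\ve|e_1+\nabla W|^{2-p}g$. From the expansion
\[
|e_1+\xi|^{2-p}=1+(2-p)\xi_1-\tfrac{2-p}2\big((p-1)\xi_1^2-|\xi'|^2\big)+O(|\xi|^3)
\]
we conclude that $\int|\DN(x_1+W)|=\ve\big(1-\frac{2-p}2\mathcal J\ve^2+o(\ve^2)\big)$. This is less than $\ve$ for small $\ve$.
\end{proof}

\begin{lem}\label{glue}
There is $\eta_0=\eta_0(n,p)>0$ with the following property. Let $u\in C^\infty(\R^n)$ have no critical points, and let $f=\DN u$. Then there are functions $\varphi\in C_c^\infty(B_1\cap\{f\ne0\})$, arbitrarily small in $L^\infty$, such that $u+\varphi$ has no critical points and
\[
\|\DN(u+\varphi)\|_{L^1(B_1)}\le(1-\eta_0)\|f\|_{L^1(B_1)}.
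\]
\end{lem}

\begin{proof}
Consider a point at which $f\ne0$. After a rigid motion and multiplication of $u$ by a non-zero constant, the point is $0$, $\nabla u(0)=e_1$ and $f(0)>0$. With $\chi$ as in Section \ref{n} and $0<\rho<r$, put $\varphi(x)=\chi(x/r)\rho W(x/\rho)$. Then $|\nabla^j\varphi|\le C\rho^{n-1}|x|^{2-n-j}$ for $j\le2$. In particular $|L\varphi|\le C_1\rho^{n-1}r^{-n}$ on the annulus $B_r\setminus B_{r/2}$, with $C_1=C_1(n,p)$.

Choose $\rho^{n-1}=f(0)r^n/(2C_1)$, so that $\rho/r\to0$ as $r\to0$. For small $r$ we have $|\nabla(u+\varphi)-e_1|\le1/2$ in $B_r$, and $f+L\varphi>0$ on the annulus. Since $a$ is Lipschitz near $e_1$,
\[
\DN(u+\varphi)=f+\DN(x_1+\varphi)+O\big(|\nabla\varphi|+|x||\nabla^2\varphi|\big).
\]
The error term has integral $O(r^{n+1})$ over $B_r$. On the annulus $\DN(x_1+\varphi)=L\varphi+O(r)$, and
\[
\int_{B_r\setminus B_{r/2}}L\varphi=-\int_{B_{r/2}}L\varphi=-\rho^{n-1}\Big(\int LW+o(1)\Big).
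\]
Therefore, for all small $r$,
\[
\int_{B_r}|\DN(u+\varphi)|\le\int_{B_r}f-\rho^{n-1}\Big(\int LW-\int|\DN(x_1+W)|\Big)+o(r^n)\le(1-2\eta_0)\int_{B_r}|f|,
\]
where $\eta_0>0$ depends only on $W$ and $C_1$. By Vitali's covering theorem, finitely many disjoint balls of this kind, as small as we like and contained in $B_1\cap\{f\ne0\}$, carry half of $\|f\|_{L^1(B_1)}$. We add the corresponding perturbations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, case \textup{(ii)}]
Let $\tau>0$ be small. Start from a smooth function of $x_1$ with positive derivative, equal to $x_1$ for $|x_1|\le\tau$, and with oscillation at most $3\tau$. Apply Lemma \ref{glue} finitely many times. We obtain a smooth $u$ without critical points such that $u=x_1$ in $B_\tau$, $\osc_{B_1}u\le4\tau$, and $f=\DN u$ satisfies $\|f\|_{L^1(B_1)}\le\tau^n$. Since $f=0$ in $B_\tau$, we have $\I^f_1(0,1)\le C\tau$. So the right side of \eqref{pt} is $O(\tau)$, while $|\nabla u(0)|=1$.
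\end{proof}

\end{document}
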